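\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Cusp Forms and Commutants on Holomorphic Discrete Series: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(L_\pi,H_\pi)$ be a holomorphic discrete series representation of a semi-simple Lie group $G$, realized on $V_\pi$-valued functions on $\D=G/K$.
J.~Yang proved that the commutant of a lattice $\Gamma$ on $H_\pi$ is generated by Toeplitz operators with matrix-valued symbols, and also by cusp forms together with $\End(V_\pi)$.
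We give a short, elementary proof of both theorems.
It uses no trace on the commutant and no compactification of $\Gamma\backslash\D$.
It applies to every discrete subgroup $\Gamma$ and shows that linear combinations suffice:
\[
\overline{\{\spn_{f,g}T_g^*T_f\}\otimes\End(V_\pi)}^{\,\mathrm{w.o.}}=L_\pi(\Gamma)',
\]
where $f,g$ are holomorphic cusp forms of a common type.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected non-compact linear semi-simple Lie group whose symmetric space $\D=G/K$ is a bounded symmetric domain.
Each holomorphic discrete series representation $(L_\pi,H_\pi)$ of $G$ acts on holomorphic functions from $\D$ to an irreducible representation $(\pi,V_\pi)$ of $K$.
Given a discrete subgroup $\Gamma\subset G$, one would like to describe the von Neumann algebra $L_\pi(\Gamma)'$ by concrete operators.

For $SL(2,\mathbb{R})$, V.~Jones observed that multiplication $M_f$ by a cusp form intertwines the actions of $\Gamma$ on two such representations \cite{GHJ}.
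The products $M_g^*M_f$ therefore lie in the commutant, and F.~R\u{a}dulescu proved the following by Berezin quantization.

\begin{theorem}[R\u{a}dulescu \cite{Ra94,Ra98}]\label{tRa}
For $\Gamma=PSL(2,\mathbb{Z})$, the commutant is generated by the operators $M_g^*M_f$, where $f,g$ are cusp forms of equal weight.
\end{theorem}

J.~Yang \cite{Y} extended this to lattices in $G$ and to vector-valued $H_\pi$.
We prove his two main theorems in the following form.
Here $\Gamma$ is any discrete subgroup of $G$.
The space of symbols and the notation $\otimes\End(V_\pi)$ are those of \cite[Section 4]{Y}, and are recalled in Section \ref{ssymb}.

\begin{theorem}[Main Theorem I]\label{tI}
The Toeplitz operators with $\Gamma$-equivariant symbols are weak operator dense in the commutant:
\[
\overline{\{T_\sigma\mid\sigma\in L^\infty(\Gamma\backslash\D,\End(V_\pi))\}}^{\,\mathrm{w.o.}}=L_\pi(\Gamma)'.
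\]
\end{theorem}

A holomorphic cusp form $f$ of type $\rho$ defines an operator $T_f\colon H_\pi\to H_{\rho\otimes\pi}$ by $T_f\phi=f\otimes\phi$.

\begin{theorem}[Main Theorem II]\label{tII}
With $f,g$ ranging over pairs of holomorphic cusp forms for $\Gamma$ of a common type,
\[
\overline{\{\spn_{f,g}T_g^*T_f\}\otimes\End(V_\pi)}^{\,\mathrm{w.o.}}=L_\pi(\Gamma)'.
\]
Scalar-valued cusp forms suffice.
If $\dim V_\pi=1$, then $\overline{\spn_{f,g}T_g^*T_f}^{\,\mathrm{w.o.}}=L_\pi(\Gamma)'$.
\end{theorem}

Theorems 1.3 and 1.4 of \cite{Y} assert, for a lattice, the density of the algebras generated by these spaces, so they follow at once.
The assumption made there on normal $\mathbb{Q}$-subgroups of dimension $3$ is not needed.

The proof in \cite{Y}, the only earlier one we know for general $G$, has two parts.
The first constructs a trace $\tau$ on the commutant from Berezin symbols, extends the Toeplitz map to $L^2$-spaces by Kadison's inequality, proves that its adjoint is injective on $L^2(L_\pi(\Gamma)',\tau)$, and returns from $L^2$-density to weak operator density.
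The second produces enough cusp forms, using the Baily--Borel compactification and the boundary behavior of Poincar\'e series \cite{BB}, with a separate Riemann--Roch argument for $SL(2,\mathbb{R})$.

We replace the first part by one projection.
A functional that kills the Toeplitz operators gives two orthogonal subspaces of $\ell^2(\Gamma)^r$, invariant under left translations.
The projection onto one of them commutes with $L_\pi(\Gamma)'$, because left and right convolutions commute, and so the functional kills $L_\pi(\Gamma)'$.
We replace the second part by one Poincar\'e series, whose pointwise norm exceeds $1/2$ at a given point and is below $1/2$ away from its orbit.
This produces compactly supported functions on $\Gamma\backslash\D$, so no boundary has to be added.

Several ingredients are borrowed.
For trivial $\Gamma$ and scalar Bergman spaces, Theorem \ref{tI} is due to Engli\v{s} \cite{En}, and duality followed by polarization is the usual method for such results \cite{BC}.
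See \cite{DOQ,De} for related work on invariant symbols, and \cite{NR} for Fuchsian groups of infinite covolume.
Unfolding over a fundamental domain is the standard device for computing von Neumann dimensions \cite{At,GHJ,J}.
For Fuchsian groups, the estimate of Lemma \ref{lsum} and the polarization of a sum over $\Gamma$ occur in the study of Jones's tracelike vectors \cite[Propositions 2.5 and 3.2]{DR}.
Separating orbits by Poincar\'e series of high weight is classical \cite{Ca}, and we follow \cite{Y} in applying the Stone--Weierstrass theorem to products of cusp forms.
Our contribution is the projection argument and the resulting short route through these ingredients.

Section 2 sets up the representations and the Toeplitz operators.
Section 3 contains the projection argument and proves Theorem \ref{tI}.
Section 4 constructs the cusp forms, proves Theorem \ref{tII}, and ends with the example of $SL(2,\mathbb{R})$.

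\section{The Holomorphic Discrete Series and Toeplitz Operators}

This section fixes notation and proves one estimate.
The realization of the representations is standard; see \cite[Chapter VI]{Kn} and \cite[Chapter II]{Sa}.

\subsection{The action on holomorphic functions}

In the Harish-Chandra realization, $\D=-\D$ is a bounded domain in $\mathfrak{p}^+$, and $K$ is the stabilizer of $0$ and acts linearly.
Let $\mu$ be the $G$-invariant measure.
The canonical automorphy factor $J\colon G\times\D\to K_{\mathbb{C}}$ is smooth, is holomorphic in $z$, and satisfies
\[
J(xy,z)=J(x,yz)J(y,z),\qquad J(k,z)=k\quad(k\in K).
\]
Fix a smooth section $z\mapsto g_z\in G$ with $g_z0=z$, for instance the one given by the Iwasawa decomposition.

For a finite-dimensional unitary representation $(\rho,V_\rho)$ of $K$, put $J_\rho=\rho\circ J$ and $H_z=J_\rho(g_z,0)^{-1}$.
On functions $\D\to V_\rho$, define an action of $G$ and a pointwise inner product by
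\begin{equation}\label{eact}
(L_\rho(x)^{-1}\phi)(z)=J_\rho(x,z)^{-1}\phi(xz),\qquad
(\phi,\psi)_\rho(z)=\langle H_z\phi(z),H_z\psi(z)\rangle.
\end{equation}
Write $|\phi|_\rho=(\phi,\phi)_\rho^{1/2}$.
Since $xg_z\in g_{xz}K$, the matrix $H_{xz}J_\rho(x,z)H_z^{-1}$ is unitary. Hence
\begin{equation}\label{ecov}
|L_\rho(x)\phi|_\rho(z)=|\phi|_\rho(x^{-1}z).
\end{equation}
So $G$ acts unitarily on the space $L^2(\D,V_\rho)$ with inner product $\int_\D(\phi,\psi)_\rho\,d\mu$, and on its closed subspace $H_\rho$ of holomorphic functions.
We fix an irreducible $\pi$ with $H_\pi\neq0$. Then $H_\pi$ contains the $V_\pi$-valued polynomials.

\begin{lemma}\label{lsum}
For each compact $E\subset\D$ there is a constant $C$ such that
\[
\sum_{\gamma\in\Gamma}\|(L_\rho(\gamma)\phi)(z)\|^2\leq C\|\phi\|^2\qquad(z\in E,\ \phi\in H_\rho).
\]
\end{lemma}
\begin{proof}
Let $\Omega$ be a relatively compact open neighborhood of $E$ in $\D$.
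The mean value inequality gives $\|\phi(z)\|^2\leq C_1\int_\Omega|\phi|_\rho^2\,d\mu$ for $z\in E$.
By \eqref{ecov}, the term indexed by $\gamma$ is then at most $C_1\int_{\gamma^{-1}\Omega}|\phi|_\rho^2\,d\mu$.
A point lies in at most $\#\{\gamma\mid\gamma\Omega\cap\Omega\neq\emptyset\}$ of the sets $\gamma^{-1}\Omega$, and this number is finite because $\Gamma$ acts properly.
\end{proof}

\subsection{Matrix-valued symbols}\label{ssymb}

Here and in Section 3 we take $\rho=\pi$ and abbreviate $L_\pi(\gamma)\phi$ to $\gamma\phi$.
The space $L^\infty(\Gamma\backslash\D,\End(V_\pi))$ consists of the measurable $\sigma\colon\D\to\End(V_\pi)$ such that $H_z\sigma(z)H_z^{-1}$ is essentially bounded and
\[
\sigma(\gamma z)=J_\pi(\gamma,z)\sigma(z)J_\pi(\gamma,z)^{-1}\qquad(\gamma\in\Gamma).
\]
These conditions say that the multiplication operator $M_\sigma$ on $L^2(\D,V_\pi)$ is bounded and commutes with $\Gamma$.
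Its compression to $H_\pi$ is the Toeplitz operator $T_\sigma$, which thus lies in $L_\pi(\Gamma)'$.
The operator determines the symbol.
Indeed, if $T_\sigma=0$, then $\int_\D p\bar q\,(\sigma v,v')_\pi\,d\mu=0$ for all polynomials $p,q$ and all $v,v'\in V_\pi$, so $\sigma=0$ by the Stone--Weierstrass theorem.

Let $\Gamma_0\subset K$ be the finite kernel of the action of $\Gamma$ on $\D$, and let $d$ be its order.
Fix a Borel fundamental domain $\F$, identify it with $\Gamma\backslash\D$, and give it the measure $\nu=\mu/d$.
For almost every $z$, exactly $d$ elements $\gamma$ satisfy $\gamma z\in\F$.

\begin{definition}
For a scalar function $u\in L^\infty(\Gamma\backslash\D)$ and $b\in\End(V_\pi)$, set $T_u\otimes b=T_\sigma$, where
\[
\sigma(z)=\frac1d\sum_{\gamma\in\Gamma}J_\pi(\gamma,z)^{-1}\sigma_0(\gamma z)J_\pi(\gamma,z),
\qquad\sigma_0(z)=1_\F(z)\,u(z)H_z^{-1}bH_z.
\]
\end{definition}

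This $\sigma$ is equivariant, $\|H_z\sigma(z)H_z^{-1}\|\leq\|u\|_\infty\|b\|$ almost everywhere, and $T_u\otimes1=T_u$.
If $\Gamma_0$ acts on $V_\pi$ by scalars, as it does when $G$ has no compact factor, then $\sigma$ is the equivariant extension of $u(z)H_z^{-1}bH_z$ from $\F$.
This is the linear identification by which \cite[Corollary 4.13]{Y} places $\{T_u\}\otimes\End(V_\pi)$ in $B(H_\pi)$.
The average also covers the remaining case, where an extension need not exist.

The term indexed by $\gamma$ is the multiplier of $L_\pi(\gamma)^{-1}M_{\sigma_0}L_\pi(\gamma)$. Hence, for $\phi,\psi\in H_\pi$,
\begin{equation}\label{eform}
\langle(T_u\otimes b)\phi,\psi\rangle
=\int_\F u(z)\sum_{\gamma\in\Gamma}\langle bH_z(\gamma\phi)(z),H_z(\gamma\psi)(z)\rangle\,d\nu(z).
\end{equation}
This converges absolutely, by the Cauchy--Schwarz inequality and the following consequence of \eqref{ecov}:
\begin{equation}\label{eunfold}
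\int_\F\sum_{\gamma\in\Gamma}\|H_z(\gamma\phi)(z)\|^2\,d\nu(z)=\|\phi\|^2.
\end{equation}

\section{The Commutant of the Group Action}

We show that any weak$^*$ dense space of scalar symbols, tensored with $\End(V_\pi)$, fills the commutant.
The only fact needed about group von Neumann algebras is the following classical one \cite{MvN}.

\begin{lemma}\label{lcomm}
If $S\in B(\ell^2(\Gamma))$ commutes with left translations and $T\in B(\ell^2(\Gamma))$ commutes with right translations, then $ST=TS$.
\end{lemma}
\begin{proof}
The matrices have the form $S_{\alpha,\beta}=s(\alpha^{-1}\beta)$ and $T_{\alpha,\beta}=t(\alpha\beta^{-1})$ with $s,t\in\ell^2(\Gamma)$.
The substitution $\gamma\mapsto\alpha\gamma^{-1}\beta$ gives
\[
(ST)_{\alpha,\beta}=\sum_\gamma s(\alpha^{-1}\gamma)t(\gamma\beta^{-1})
=\sum_\gamma t(\alpha\gamma^{-1})s(\gamma^{-1}\beta)=(TS)_{\alpha,\beta}.\qedhere
\]
\end{proof}

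\begin{theorem}\label{tdense}
Let $\mathcal{S}$ be a weak$^*$ dense subspace of $L^\infty(\Gamma\backslash\D)$.
Then the operators $T_u\otimes b$, with $u\in\mathcal{S}$ and $b\in\End(V_\pi)$, span a weak operator dense subspace of $L_\pi(\Gamma)'$.
\end{theorem}
\begin{proof}
A weak operator continuous functional has the form $\omega(A)=\sum_{i=1}^r\langle A\phi_i,\psi_i\rangle$ with $\phi_i,\psi_i\in H_\pi$.
Suppose that $\omega$ kills all these $T_u\otimes b$.
By the Hahn--Banach theorem, it suffices to show that $\omega$ kills $L_\pi(\Gamma)'$.

\emph{Step 1: polarization.}
Regard elements of $V_\pi$ as column vectors and put
\[
W(z,w)=\sum_{i=1}^r\sum_{\gamma\in\Gamma}(\gamma\phi_i)(z)\,(\gamma\psi_i)(w)^*\in\End(V_\pi).
\]
By Lemma \ref{lsum}, the series converges absolutely, with locally uniformly bounded partial sums.
By Montel's theorem, $W$ is holomorphic in $(z,\bar w)$.
Formula \eqref{eform} reads
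\[
0=\omega(T_u\otimes b)=\int_\F u(z)\Tr\bigl(bH_zW(z,z)H_z^*\bigr)\,d\nu(z),
\]
where the matrix trace is an integrable function of $z$.
As $u\in\mathcal{S}$ and $b$ are arbitrary, $W(z,z)=0$ almost everywhere on $\F$.
Being real-analytic, $W(z,z)$ vanishes on $\D$.
Its Taylor coefficients in $(z,\bar z)$ are those of $W$ in $(z,\bar w)$, so $W=0$ on $\D\times\D$.

\emph{Step 2: the projection.}
For $z\in\D$ and $v\in V_\pi$, consider the vectors
\[
\xi_{z,v}=\bigl(\langle(\gamma\phi_i)(z),v\rangle\bigr)_{\gamma,i},\qquad
\eta_{z,v}=\bigl(\langle(\gamma\psi_i)(z),v\rangle\bigr)_{\gamma,i}
\]
of $\ell^2(\Gamma)^r$.
Let $Q$ be the orthogonal projection onto the closed span of all the $\xi_{z,v}$.
Since $\langle\xi_{z,v},\eta_{w,v'}\rangle=\langle W(z,w)v',v\rangle=0$, we have
\begin{equation}\label{eQ}
Q\xi_{z,v}=\xi_{z,v},\qquad Q\eta_{z,v}=0.
\end{equation}
For $\alpha\in\Gamma$, formula \eqref{eact} gives $(\alpha^{-1}\gamma\phi_i)(z)=J_\pi(\alpha,z)^{-1}(\gamma\phi_i)(\alpha z)$.
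So left translation by $\alpha$ sends $\xi_{z,v}$ to $\xi_{\alpha z,v'}$, where $v'=(J_\pi(\alpha,z)^{-1})^*v$.
Hence the entries of the $r\times r$ operator matrix $Q$ commute with left translations.

\emph{Step 3: unfolding.}
By \eqref{eunfold}, the map
\[
U\colon H_\pi\to L^2(\F,\nu)\otimes V_\pi\otimes\ell^2(\Gamma),\qquad
(U\phi)(z)=\sum_\gamma H_z(\gamma\phi)(z)\otimes\delta_\gamma,
\]
is an isometry.
It intertwines $L_\pi(\alpha)$ with the right translation $\delta_\gamma\mapsto\delta_{\gamma\alpha^{-1}}$.
Let $A\in L_\pi(\Gamma)'$.
Then $UAU^*$ commutes with right translations, and so do its entries in an orthonormal basis of $L^2(\F,\nu)\otimes V_\pi$.
By Lemma \ref{lcomm}, $\widetilde A=(UAU^*)^{\oplus r}$ commutes with $1\otimes Q$.

Put $\Phi=(U\phi_i)_i$ and $\Psi=(U\psi_i)_i$.
The components of $\Phi(z)$ and $\Psi(z)$ along $v\in V_\pi$ are $\xi_{z,H_z^*v}$ and $\eta_{z,H_z^*v}$.
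By \eqref{eQ}, the projection $1\otimes Q$ fixes $\Phi$ and kills $\Psi$. Therefore
\[
\omega(A)=\langle\widetilde A\Phi,\Psi\rangle
=\langle\widetilde A(1\otimes Q)\Phi,\Psi\rangle
=\langle\widetilde A\Phi,(1\otimes Q)\Psi\rangle=0.\qedhere
\]
\end{proof}

Taking $\mathcal{S}=L^\infty(\Gamma\backslash\D)$ proves Theorem \ref{tI}.

\section{The Commutant from Cusp Forms}

It remains to show that cusp forms supply a weak$^*$ dense space of scalar symbols.

\subsection{Bounded automorphic forms}

Let $f\colon\D\to V_\rho$ be holomorphic and fixed by $L_\rho(\Gamma)$.
Its lift $F(x)=J_\rho(x,0)^{-1}f(x0)$ is a left $\Gamma$-invariant function on $G$, and $\|F(x)\|=|f|_\rho(x0)$.

\begin{definition}
We call $f$ a \emph{holomorphic cusp form of type $\rho$} if $F$ is bounded and
\[
\int_{(\Gamma\cap N)\backslash N}F(nx)\,dn=0\qquad(x\in G)
\]
whenever $N$ is the unipotent radical of a proper parabolic subgroup of $G$ and $(\Gamma\cap N)\backslash N$ is compact.
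\end{definition}

For arithmetic $\Gamma$ this is the usual notion, used in \cite{Y}.
Cusp forms in the usual sense are bounded \cite{BJ}.
Conversely, finiteness under the center of the enveloping algebra is automatic, since the components of $F$ span a finite-dimensional $K$-module annihilated by $\mathfrak{p}^-$.

If $f,g$ are holomorphic cusp forms of type $\rho$, then $(f,g)_\rho$ is a bounded continuous function on $\Gamma\backslash\D$, and
$(f\otimes\phi,g\otimes\psi)_{\rho\otimes\pi}=(f,g)_\rho\,(\phi,\psi)_\pi$.
Integrating over $\D$ shows that $T_f$ and $T_g$ are bounded and that
\begin{equation}\label{eTT}
T_g^*T_f=T_{(f,g)_\rho}.
\end{equation}

We need only the powers of one character.
The complex Jacobian determinant of $z\mapsto xz$ is $j(x,z)=\det\Ad(J(x,z))|_{\mathfrak{p}^+}$ \cite[II.5]{Sa}.
Let $\chi$ be the character of $K$ with $J_\chi=j^{-1}$, and let $\K$ be the Bergman kernel of $\D$.
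Scale Lebesgue measure $dz$ and $\mu$ so that $\K(0,0)=1$ and $d\mu=\K(z,z)\,dz$.
The rule $\K(xz,xz)|j(x,z)|^2=\K(z,z)$ gives
\begin{equation}\label{enorm}
|f|_{\chi^m}(z)=|f(z)|\,\K(z,z)^{-m/2}.
\end{equation}
In particular, $H_\chi$ is the ordinary Bergman space of $\D$.

For $m\geq1$, let $S_m$ be the space of holomorphic $f$ fixed by $L_{\chi^m}(\Gamma)$ for which $|f|_{\chi^m}$ is bounded.
The next fact is classical. We include a direct proof, so that nothing rests on the theory of boundary components.

\begin{lemma}\label{lcusp}
Every $f\in S_m$ is a holomorphic cusp form.
\end{lemma}
\begin{proof}
Let $N$ be as in the definition, with parabolic subgroup $P$ and Lie algebra $\mathfrak{n}$.
The integral in the definition is the lift of $\varphi=\int_{(\Gamma\cap N)\backslash N}L_{\chi^m}(n)^{-1}f\,dn$.
This function is holomorphic and fixed by $N$, and $|\varphi|_{\chi^m}$ is bounded.
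Suppose $\varphi\neq0$.

Since $G=PK$, there are $p_l\in P$ with $|\varphi|_{\chi^m}(p_l0)\to\sup|\varphi|_{\chi^m}$.
The functions $L_{\chi^m}(p_l)^{-1}\varphi$ are still fixed by $N$, and a subsequence converges by \eqref{ecov}, \eqref{enorm} and Montel's theorem.
Replacing $\varphi$ by the limit, we may assume that $|\varphi|_{\chi^m}$ has a positive maximum at $0$.
As $\K(z,z)$ is an even function, \eqref{enorm} forces $d\varphi(0)=0$.

Now differentiate the identity $j(n,0)^m\varphi(n0)=\varphi(0)$ at $n=e$.
It shows that the differential $\ell$ of $x\mapsto j(x,0)$ at $e$ vanishes on $\mathfrak{n}$.
Since $K$ acts linearly, $\ell$ is $\Ad(K)$-invariant.
So it vanishes on the ideal spanned by $\Ad(K)\mathfrak{n}=\Ad(G)\mathfrak{n}$.
This ideal has nonzero nilpotent elements, and hence contains a non-compact simple factor of the Lie algebra of $G$.
That factor contains the generator $Z$ of the rotations $z\mapsto e^{it}z$ of the corresponding factor $\D_1$ of $\D$.
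But $\ell(Z)=i\dim_{\mathbb{C}}\D_1\neq0$, a contradiction.
\end{proof}

\subsection{A Poincar\'e series with one peak}

\begin{proposition}\label{ppeak}
Let $a\in\D$ and let $\Omega$ be an open neighborhood of $a$.
There are $m$ and $f\in S_m$ with $|f|_{\chi^m}(a)>\frac12$ and $|f|_{\chi^m}<\frac12$ outside $\Gamma\Omega$.
\end{proposition}
\begin{proof}
Shrink $\Omega$ so that $\Omega\cap\Gamma a=\{a\}$.
Let $e_z=\K(\cdot,z)/\K(z,z)^{1/2}$, a unit vector in $H_\chi$.
By \eqref{enorm}, $|\phi|_\chi(z)=|\langle\phi,e_z\rangle|$ for $\phi\in H_\chi$.
Lemma \ref{lsum} with $E=\{a\}$ gives a constant $C$, independent of $z$, such that
\begin{equation}\label{ebessel}
\sum_\gamma|L_\chi(\gamma)e_a|_\chi(z)^2=\sum_\gamma|L_\chi(\gamma)^{-1}e_z|_\chi(a)^2\leq C.
\end{equation}

Next, $\theta=\sup_{z\notin\Omega}|e_a|_\chi(z)$ is less than $1$.
Otherwise $c_le_{z_l}\to e_a$ in norm for some $z_l\notin\Omega$ and $|c_l|=1$.
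Each coordinate function $p$ is bounded on $\D$, so $p(z_l)=\langle pe_{z_l},e_{z_l}\rangle\to p(a)$.
Thus $z_l\to a$, which is impossible.

Let $\Gamma_a$ be the finite stabilizer of $a$.
Choose a multiple $m>2$ of $|\Gamma_a|$ with $C\theta^{m-2}<\frac12$, and put
\[
f=\sum_{\gamma\in\Gamma}(L_\chi(\gamma)e_a)^m.
\]
Since $|L_\chi(\gamma)e_a|_\chi\leq1$, the pointwise norms of the terms have sum at most $C$, by \eqref{ebessel}.
So $f$ is holomorphic by Montel's theorem, and $f\in S_m$.
By \eqref{ecov} and \eqref{ebessel}, the terms with $\gamma^{-1}z\notin\Omega$ contribute at most $C\theta^{m-2}<\frac12$ to $|f|_{\chi^m}(z)$.
If $z\notin\Gamma\Omega$, these are all the terms.
If $z=a$, the other terms are those with $\gamma\in\Gamma_a$.
Each of them equals $e_a(a)^m$, because $j(\cdot,a)$ is a character of $\Gamma_a$.
As $|e_a|_\chi(a)=1$, we get $|f|_{\chi^m}(a)>|\Gamma_a|-\frac12\geq\frac12$.
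\end{proof}

\subsection{The result for discrete subgroups}

\begin{proof}[Proof of Theorem~\ref{tII}]
Let $\mathcal{S}$ be the span of the functions $(f,g)_{\chi^m}$ with $f,g\in S_m$ and $m\geq1$.
Since $S_mS_{m'}\subset S_{m+m'}$, it is a self-adjoint algebra of bounded continuous functions on the locally compact Hausdorff space $Y=\Gamma\backslash\D$.
Let $\mathcal{B}$ be its uniform closure.

Take $f$ as in Proposition \ref{ppeak}, with $\Omega$ relatively compact.
By the Weierstrass approximation theorem,
\[
\max\bigl(|f|_{\chi^m}^2-\tfrac14,\,0\bigr)\in\mathcal{B}.
\]
This function is positive at the image of $a$ and vanishes outside the image of $\Omega$.
As $a$ and $\Omega$ are arbitrary, the closed self-adjoint algebra $\mathcal{B}\cap C_0(Y)$ separates points and has no common zero.
The Stone--Weierstrass theorem gives $C_0(Y)\subset\mathcal{B}$.
So an integrable function that annihilates $\mathcal{S}$ is zero, which means that $\mathcal{S}$ is weak$^*$ dense in $L^\infty(Y)$.

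By Lemma \ref{lcusp}, the elements of $S_m$ are cusp forms.
By \eqref{eTT} and Theorem \ref{tdense}, their operators $T_g^*T_f\otimes b$ span a weak operator dense subspace of $L_\pi(\Gamma)'$.
The operators from cusp forms of other types also lie in $L_\pi(\Gamma)'$, by \eqref{eTT}.
The last assertion follows from $T_u\otimes1=T_u$.
\end{proof}

\begin{example}
Let $G=SL(2,\mathbb{R})$ and pass to the upper half-plane.
Type $\chi^m$ is then weight $2m$, and $(f,g)_{\chi^m}$ is a constant multiple of $f\bar g\,y^{2m}$.
Up to a constant, the series of Proposition \ref{ppeak} is Petersson's series
\[
\sum_{\gamma\in\Gamma}(c_\gamma z+d_\gamma)^{-2m}(\gamma z-\bar a)^{-2m},
\]
where $(c_\gamma,d_\gamma)$ is the lower row of $\gamma$.
Here $\dim V_\pi=1$, so Theorem \ref{tII} gives Theorem \ref{tRa} and its extension to Fuchsian groups \cite[Theorem 5.1]{Y}.
\end{example}

\begin{thebibliography}{99}

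\bibitem{At} M.~F. Atiyah, Elliptic operators, discrete groups and von Neumann algebras, \emph{Ast\'erisque} 32--33 (1976), 43--72.

\bibitem{BB} W.~L. Baily and A.~Borel, Compactification of arithmetic quotients of bounded symmetric domains, \emph{Ann. of Math.} 84 (1966), 442--528.

\bibitem{BC} C.~A. Berger and L.~A. Coburn, Heat flow and Berezin--Toeplitz estimates, \emph{Amer. J. Math.} 116 (1994), 563--590.

\bibitem{BJ} A.~Borel and H.~Jacquet, Automorphic forms and automorphic representations, in \emph{Proc. Sympos. Pure Math.} 33, Part 1, Amer. Math. Soc., 1979.

\bibitem{Ca} H.~Cartan, Quotient d'un espace analytique par un groupe d'automorphismes, in \emph{Algebraic Geometry and Topology}, Princeton Univ. Press, 1957, 90--102.

\bibitem{DOQ} M.~Dawson, G.~\'Olafsson and R.~Quiroga-Barranco, Commuting Toeplitz operators on bounded symmetric domains and multiplicity-free restrictions of holomorphic discrete series, arXiv:1407.2398.

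\bibitem{De} V.~Dewage, Toeplitz algebra of bounded symmetric domains: a quantum harmonic analysis approach via localization, arXiv:2502.03625.

\bibitem{DR} N.~Diamantis and L.~Rolen, On a question of Jones on tracelike vectors, cusp forms, and von Neumann algebras, arXiv:2609.39904.

\bibitem{En} M.~Engli\v{s}, Density of algebras generated by Toeplitz operators on Bergman spaces, \emph{Ark. Mat.} 30 (1992), 227--243.

\bibitem{GHJ} F.~M. Goodman, P.~de la Harpe and V.~F.~R. Jones, \emph{Coxeter Graphs and Towers of Algebras}, Springer, 1989.

\bibitem{J} V.~F.~R. Jones, Bergman space zero sets, modular forms, von Neumann algebras and ordered groups, arXiv:2006.16419.

\bibitem{Kn} A.~W. Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton Univ. Press, 1986.

\bibitem{MvN} F.~J. Murray and J.~von Neumann, On rings of operators IV, \emph{Ann. of Math.} 44 (1943), 716--808.

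\bibitem{NR} R.~Nest and F.~R\u{a}dulescu, Index of $\Gamma$-equivariant Toeplitz operators, arXiv:math/9911042.

\bibitem{Ra94} F.~R\u{a}dulescu, On the von Neumann algebra of Toeplitz operators with automorphic symbol, in \emph{Subfactors (Kyuzeso, 1993)}, World Scientific, 1994, 268--273.

\bibitem{Ra98} F.~R\u{a}dulescu, The $\Gamma$-equivariant form of the Berezin quantization of the upper half plane, \emph{Mem. Amer. Math. Soc.} 133 (1998), no.~630.

\bibitem{Sa} I.~Satake, \emph{Algebraic Structures of Symmetric Domains}, Iwanami Shoten and Princeton Univ. Press, 1980.

\bibitem{Y} J.~Yang, Actions of cusp forms on holomorphic discrete series and von Neumann algebras, arXiv:2010.00759.

\end{thebibliography}
\end{document}
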